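\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Rq}[thm]{Remark}
\newtheorem{claim}{Claim}[thm]
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}.\ }{\hfill$\lozenge$\par\medskip}

\newcommand{\abs}[1]{|#1|}
\newcommand{\dic}{\vec{\chi}}
\newcommand{\K}{\overset{\leftrightarrow}{K}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of a lower bound on the number of arcs\\ in a $k$-dicritical digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is $k$-dicritical if it is minimal among those whose vertices cannot be split into $k-1$ acyclic sets. Aboulker and Vermande showed that, for $k\ge5$, such a digraph on $n$ vertices has at least $(k-1)n+(\frac12-\frac1{k-1})(n-k)$ arcs. We give a short self-contained proof, which also raises the constant $\frac12-\frac1{k-1}$ to $\frac12-\frac1k$. The same tools yield their Dirac-type inequality in a few lines.
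\end{abstract}

\section{Introduction and results}

A \emph{dicolouring} of a digraph $G$ assigns colours to the vertices so that no directed cycle is monochromatic. The least number of colours needed is the \emph{dichromatic number} $\dic(G)$, introduced by Neumann-Lara~\cite{NL}. A digraph $G$ is \emph{$k$-dicritical} if $\dic(G)=k$ and all its proper subdigraphs have smaller dichromatic number. Replacing each edge of a $k$-critical graph by a \emph{digon}, that is, by two opposite arcs, produces a $k$-dicritical digraph. In particular $K_k$ gives the complete digraph $\K_k$.

All out-degrees of a $k$-dicritical digraph are at least $k-1$, so it has at least $(k-1)\abs{V(G)}$ arcs. The question is how many more it must have. A first answer extends a theorem of Dirac~\cite{Dirac} on graphs.

\begin{thm}[Aboulker and Vermande, Theorem~4 in~\cite{AV}]\label{thm:dirac}
If $k\ge4$ and $G\ne\K_k$ is $k$-dicritical, then $\abs{A(G)}\ge(k-1)\abs{V(G)}+k-3$.
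\end{thm}

For graphs, the correct growth rate was found by Kostochka and Yancey.

\begin{thm}[\cite{KY}]
If $k\ge4$ and $G$ is a $k$-critical graph, then
\[2\abs{E(G)}\ge(k-1)\abs{V(G)}+\Big(1-\frac2{k-1}\Big)(\abs{V(G)}-k).\]
\end{thm}

A conjecture of Kostochka and Stiebitz~\cite{KS} would give the same bound on the number of arcs of a $k$-dicritical digraph, and they proved this bound for $k=4$. The conjecture also holds for orders between $k+2$ and $2k-1$~\cite{PS}. For $k\ge5$ and large order, the best bound we know of is the main theorem of Aboulker and Vermande.

\begin{thm}[Theorem~10 in~\cite{AV}]\label{thm:AV}
If $k\ge5$ and $G$ is $k$-dicritical, then
\[\abs{A(G)}\ge\Big(k-\frac12-\frac1{k-1}\Big)\abs{V(G)}-k\Big(\frac12-\frac1{k-1}\Big).\]
\end{thm}

We give a simpler proof, of a slightly stronger statement.

\begin{thm}\label{thm:main}
If $k\ge4$ and $G$ is $k$-dicritical, then
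\[\abs{A(G)}\ge(k-1)\abs{V(G)}+\Big(\frac12-\frac1k\Big)(\abs{V(G)}-k).\]
\end{thm}

The bound of Theorem~\ref{thm:AV} equals $(k-1)\abs{V(G)}+(\frac12-\frac1{k-1})(\abs{V(G)}-k)$. As $\abs{V(G)}\ge k$, Theorem~\ref{thm:main} implies it.

\medskip
The proof in~\cite{AV} goes through ten claims on a minimal counterexample and ends with three discharging rules. It also needs a lemma on weighted sets from~\cite{KY} and the arc-connectivity of dicritical digraphs. Our proof of Theorem~\ref{thm:main} quotes no earlier result, and it is simpler in three respects.
\begin{itemize}
\item All the local structure comes from one operation, which \emph{rewires} a vertex to $k-1$ others by digons. Two short lemmas, in which no potential appears, replace the six structural claims of~\cite{AV}.
\item The potential of proper subsets is bounded in a single pass instead of two. A greedy pairing of arcs replaces both auxiliary results.
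\item The discharging has two rules, and vertices of degree $2k-1$ need no analysis. Its only numerical step is that $ab\ge a+b$ for $a,b\ge2$.
\end{itemize}

The framework is still the potential method of Kostochka and Yancey~\cite{KY}. From them come the contraction of colour classes, the addition of edges to a set before colouring it, and the cloning of a vertex, together with clusters, the count of twins and the degree bound for the neighbours of a cluster. Aboulker and Vermande~\cite{AV} brought these ideas to digraphs and added the step of turning the arcs at a vertex into digons. Rewiring is a common generalisation of this step and of cloning. Our discharging rules are simplified from theirs.

\subsubsection*{Organisation of the paper}
Section~\ref{sec:not} fixes the notation and Section~\ref{sec:tools} studies rewiring. Section~\ref{sec:dirac}, which is not used afterwards, derives Theorem~\ref{thm:dirac}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:KY}, and Section~\ref{sec:concl} comments on the constant.

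\section{Notations}\label{sec:not}

Throughout, $k\ge4$ is fixed and $q=k-1$. A \emph{colouring} means a dicolouring with colours in $\{1,\dots,q\}$, and \emph{critical} means $k$-dicritical.

\subsection{Digraphs}

Digraphs are finite and have no loops or parallel arcs, but may have digons. We use $+$ and $-$ for union and difference of sets. The out- and in-neighbourhoods of $v$ are $N^+(v)$ and $N^-(v)$, their sizes are $d^+(v)$ and $d^-(v)$, and the \emph{degree} of $v$ is $d(v)=d^+(v)+d^-(v)$. We put $N^-[v]=N^-(v)+v$ and $N[v]=N^+(v)+N^-[v]$. For a set $C$, we put $N[C]=\bigcup_{v\in C}N[v]$ and $N(C)=N[C]-C$.

A set $W$ of vertices \emph{misses} $\abs W(\abs W-1)-\abs{A(G[W])}$ arcs, and is a \emph{clique} if it misses none. A \emph{boundary arc} of a set $R$ is an arc with exactly one end in $R$. That end is its \emph{root}.

\subsection{Twins and clusters}

A vertex $v$ is \emph{symmetric} if $N^+(v)=N^-(v)$. Two symmetric vertices $u,v$ are \emph{twins} if $N[u]=N[v]$. So a symmetric vertex is its own twin, and a non-symmetric vertex has no twin. A \emph{cluster} is the set of twins of a symmetric vertex of degree $2q$. If $C$ is a cluster, then $\abs{N[C]}=k$ and each vertex of $C$ is linked by digons to all other vertices of $N[C]$.

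Let $\tau(G)$ be the number of ordered pairs of twins in $G$. We write $H\prec G$ if
\[(\abs{V(H)},\abs{A(H)},-\tau(H))<(\abs{V(G)},\abs{A(G)},-\tau(G))\]
lexicographically. This order is well-founded, and $H'\subseteq H\prec G$ implies $H'\prec G$. Minimal counterexamples are always minimal for $\prec$.

\section{Tools}\label{sec:tools}

\subsection{Basic properties of critical digraphs}

A colouring of $G-v$ extends to $G$ whenever some colour is absent from $N^-(v)$ or absent from $N^+(v)$. So if $G$ is critical, every colouring of $G-v$ uses all $q$ colours on $N^-(v)$ and on $N^+(v)$, and in particular $d^-(v),d^+(v)\ge q$. It follows that a critical digraph has at least $k$ vertices, with equality only for $\K_k$. Every digraph that is not colourable has a critical subdigraph.

\subsection{Rewiring a vertex}

Let $u\in V(G)$ and let $Q\subseteq V(G)-u$ have size $q$. The digraph $G_{u,Q}$ is obtained from $G$ by deleting all arcs incident with $u$ and then linking $u$ to each vertex of $Q$ by a digon. If every colouring of $G-u$ is injective on $Q$, then $G_{u,Q}$ is not colourable.

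\begin{Rq}\label{rq:order}
Let $G$ be critical, $d^-(x)=q$, $u\in N^-[x]$ and $Q=N^-[x]-u$. If $d(u)>2q$, or if $u$ has more twins in $G_{u,Q}$ than in $G$, then $G_{u,Q}\prec G$.
\end{Rq}

Indeed, the number of arcs changes by $2q-d(u)\le0$. Moreover, two twins of $G$ other than $u$ are both in $Q$ or both outside $Q$, so they remain twins.

\begin{Def}
A critical digraph $G$ is \emph{reduced} if
\begin{itemize}
\item[(R1)] every set of $k$ vertices misses at least three arcs, and
\item[(R2)] whenever $G_{u,Q}$ is not colourable and $G_{u,Q}\prec G$, the set $Q$ is a clique.
\end{itemize}
\end{Def}

Both conditions are preserved when all arcs are reversed. We shall see that a minimal counterexample to Theorem~\ref{thm:dirac} or to Theorem~\ref{thm:main} is reduced.

\subsection{Vertices of small degree in a reduced digraph}

\begin{lem}\label{lem:nonsym}
Let $u$ be a non-symmetric vertex of a reduced digraph $G$.
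\begin{enumerate}
\item If $d^-(u)=q$, then $N^-(u)$ is a clique. If $d^+(u)=q$, then $N^+(u)$ is a clique.
\item If $u$ lies in a clique of size $q$, then $d(u)\ge2k$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $d^-(u)=q$ and let $Q=N^-(u)$. Every colouring of $G-u$ is injective on $Q$, so $G_{u,Q}$ is not colourable. As $u$ becomes its own twin, Remark~\ref{rq:order} with $x=u$ gives $G_{u,Q}\prec G$. By (R2), $Q$ is a clique. Reversing all arcs gives the statement on $N^+(u)$.

Now let $u$ lie in a clique $K$ of size $q$. If $d^-(u)=q$, then $N^-(u)=K-u+w$ for some $w\notin K$, and this set is a clique. So $K+w$ misses at most the arc $uw$, contrary to (R1). Hence $d^-(u)\ge k$, and likewise $d^+(u)\ge k$.
\end{proof}

An \emph{exception} of a cluster $C$ is a vertex of $N(C)$ that has degree less than $2(q+\abs C)$ and does not lie in a cluster larger than $C$.

\begin{lem}\label{lem:cluster}
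In a reduced digraph $G$, every cluster has at most $q-2$ vertices and at most one exception.
\end{lem}

\begin{proof}
Let $C$ be a cluster of size $c$. The arcs missed by $N[C]$ have both ends in $N(C)$. So (R1) gives $\abs{N(C)}=k-c\ge3$, that is, $c\le q-2$.

Let $u$ be an exception of $C$ and $Q=N[C]-u$. It suffices to show that $Q$ is a clique. For then, with two exceptions $u$ and $u'$, the set $N[C]$ could miss only $uu'$ and $u'u$, contrary to (R1).

Let $\phi$ be a colouring of $G-u$. Since $d(u)<2(q+c)$, the vertex $u$ has fewer than $q$ in-neighbours outside $C$ or fewer than $q$ out-neighbours outside $C$. So we can uncolour $C$ and then colour $u$, obtaining a colouring of $G-C$. If $\phi$ repeated a colour on $N(C)-u$, at most $q-c$ colours would now appear on $N(C)$, and giving $c$ other colours to the vertices of $C$ would colour $G$. Hence $\phi$ is injective on $N(C)-u$. It is then injective on $Q$, because each vertex of $C$ is linked by digons to the rest of $Q$. Thus $G_{u,Q}$ is not colourable.

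In $G_{u,Q}$, all $c+1$ vertices of $C+u$ are twins of $u$. If $d(u)=2q$, then $u$ has at most $c$ twins in $G$, as it is an exception. So Remark~\ref{rq:order} with $x\in C$ gives $G_{u,Q}\prec G$, and $Q$ is a clique by (R2).
\end{proof}

\section{Dirac-type bound}\label{sec:dirac}

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
Put $e(H)=\abs{A(H)}-q\abs{V(H)}$ and let $G$ be a minimal counterexample. So $\abs{V(G)}>k$ and $e(G)\le q-3$.

Let $(R,S)$ be a partition of $V(G)$ into non-empty sets. We first recall that $R$ has at least $2q$ boundary arcs (see~\cite{NL}). Colour $G[R]$ and $G[S]$, and shift the colours on $S$ cyclically. Each of the $q$ shifts creates a monochromatic cycle, which has at least two boundary arcs, and each boundary arc is monochromatic for only one shift. Consequently at least $\frac12(\sum_{v\in S}d(v)+2q)\ge q\abs S+q$ arcs have an end in $S$, so
\begin{equation}\label{eq:cut}
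e(G[R])\le e(G)-q.
\end{equation}

If $\abs R=k$, then $R$ misses $-e(G[R])\ge3$ arcs, which is (R1). For (R2), let $G_{u,Q}\prec G$ contain a critical digraph $H$. As $G-u$ is colourable, $H$ contains $u$, and hence all $2q$ arcs at $u$. With $R=V(H)-u$, \eqref{eq:cut} gives $e(H)\le e(G[R])+q\le e(G)$. By minimality $H=\K_k$, so $Q$ is a clique. Thus $G$ is reduced.

We conclude from the identity $2e(G)=\sum_v(d(v)-2q)$. If $G$ has a cluster, take a largest one, of size $c$. By Lemma~\ref{lem:cluster}, $c\le q-2$ and at least $q-c$ vertices have degree at least $2(q+c)$. So $e(G)\ge c(q-c)\ge q-1$, a contradiction. Hence $G$ has no cluster, and all its symmetric vertices have degree at least $2k$. Since $e(G)<\abs{V(G)}$, some vertex $u$ has in-degree $q$, and $u$ is not symmetric. By Lemma~\ref{lem:nonsym}, $N^-(u)$ is a clique whose $q$ vertices all have degree at least $2k$. So $e(G)\ge q$, again a contradiction.
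\end{proof}

\section{Kostochka--Yancey-type bound}\label{sec:KY}

\subsection{Reduced digraphs have many arcs}

\begin{lem}\label{lem:count}
A reduced digraph has average degree at least $2q+1-\frac2k$.
\end{lem}

\begin{proof}
Give each vertex its degree as a charge, and apply two rules.
\begin{itemize}
\item A vertex of degree $d\ge2k$ keeps $2q+1$, and sends $1-\frac{2q+1}d$ along each incident arc to the other end.
\item A vertex in a cluster of size at least $2$ sends $\frac1{2k}$ along each arc linking it to a cluster of size $1$.
\end{itemize}
If $d\ge2(q+c)$ with $c\ge1$, the first rule sends at least $\frac{2c-1}{2(q+c)}$ along each arc. In particular it always sends at least $\frac1{2k}$. A vertex of degree at least $2q+1$ ends with at least $2q+1$. It remains to check that a vertex $u$ of degree $2q$ has a net gain of at least $1-\frac2k$.

\smallskip
\emph{Case 1: $u$ is not symmetric.} By Lemma~\ref{lem:nonsym}, $N^-(u)$ and $N^+(u)$ are two different cliques of size $q$, and every non-symmetric neighbour of $u$ has degree at least $2k$. A symmetric neighbour of $u$ lies in both cliques. It thus has at least $k$ neighbours, counting $u$, and its degree is also at least $2k$. So $u$ sends nothing and receives at least $\frac{2q}{2k}=1-\frac1k$.

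\smallskip
\emph{Case 2: $\{u\}$ is a cluster.} By Lemma~\ref{lem:cluster}, at least $q-1$ neighbours of $u$ have degree at least $2k$ or lie in a larger cluster. So $u$ sends nothing and receives at least $\frac{2(q-1)}{2k}=1-\frac2k$.

\smallskip
\emph{Case 3: $u$ is in a cluster $C$ of size $c\ge2$.} No vertex of $N(C)$ lies in a larger cluster, as all vertices of $C$ would be exceptions of that cluster. By Lemma~\ref{lem:cluster}, all but at most one of the $q-c+1$ vertices of $N(C)$ therefore have degree at least $2(q+c)$. So $u$ sends at most $\frac2{2k}=\frac1k$, and receives at least
\[\frac{(q-c)(2c-1)}{q+c}=1+\frac{2\big(c(q-c)-q\big)}{q+c}\ge1,\]
since both $c$ and $q-c$ are at least $2$.
\end{proof}

\subsection{A minimal counterexample is reduced}

Let $\eps=\frac12-\frac1k$. The \emph{potential} of a digraph $H$ is
\[\rho(H)=(q+\eps)\abs{V(H)}-\abs{A(H)}-k\eps,\]
and we write $\rho_G(R)=\rho(G[R])$. We have $\rho(\K_i)=(k-i)(i-\eps)$. For $2\le i\le q$ both factors are at least $1$, so their product is at least their sum minus $1$. Hence
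\begin{equation}\label{eq:cliques}
\rho(\K_1)=\frac{k+1}2-\frac1k,\qquad \rho(\K_i)\ge q-\eps\quad(2\le i\le q),\qquad \rho(\K_k)=0.
\end{equation}
In these terms, Theorem~\ref{thm:main} reads as follows.

\begin{thm}
Every critical digraph $G$ satisfies $\rho(G)\le0$.
\end{thm}

\begin{proof}
Let $G$ be a minimal counterexample. Then $\rho(G)>0$, so $\abs{V(G)}>k$.

\begin{claim}\label{clm:gap}
If $R\subsetneq V(G)$ and $\abs R\ge k$, then $\rho_G(R)>q-\eps$.
\end{claim}

\begin{proofclaim}
Choose such a set $R$ of minimum potential, and suppose that $\rho_G(R)\le q-\eps$. Let $j\ge0$ be the least integer with $\rho_G(R)\le2j+2$. We first observe:
\begin{itemize}
\item[$(*)$] \emph{every digraph $H$ with $V(H)\subsetneq V(G)$ and at most $2j$ arcs outside $A(G)$ is colourable.}
\end{itemize}
For $j=0$ this holds because $G$ is critical. For $j\ge1$, a critical subdigraph $H^*$ of $H$ would give, by the choices of $j$, $R$ and $G$,
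\[2j<\rho_G(R)\le\rho_G(V(H^*))\le\rho(H^*)+2j\le2j.\]

Greedily form disjoint pairs of boundary arcs of $R$, the two arcs of a pair having different roots. Stop when there are $j$ pairs or when no further pair can be formed. Add to $G[R]$ a digon between the two roots of each pair. By $(*)$, we obtain a colouring $\phi$ of $G[R]$ in which the two roots of each pair have different colours.

Build $Y$ from $G$ by merging each colour class $\phi^{-1}(a)$, possibly empty, into one vertex $x_a$, and making $X=\{x_1,\dots,x_q\}$ a clique. A colouring of $Y$ would lift to a colouring of $G$. Indeed, a monochromatic cycle of $G$ would meet at most one class of $\phi$ without being contained in it, so its image in $Y$ would contain a monochromatic cycle. Hence $Y$ has a critical subdigraph $Y^*$. As $\abs R>\abs X$, we have $Y^*\prec G$, and so $\rho(Y^*)\le0$.

Let $S=V(Y^*)-X$ and $i=\abs{V(Y^*)\cap X}$. Since $G-R$ is colourable, $i\ge1$. Let $t$ be the number of arcs of $G$ between $S$ and the classes $\phi^{-1}(a)$ with $x_a\notin V(Y^*)$. The set $R+S$ has $\abs R+\abs{V(Y^*)}-i$ vertices and spans at least $\abs{A(G[R])}+\abs{A(Y^*)}-i(i-1)+t$ arcs. Therefore
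\[\rho_G(R+S)\le\rho_G(R)+\rho(Y^*)-\rho(\K_i)-t\le\rho_G(R)-\rho(\K_i)-t.\]
As $\rho(\K_i)>0$, the choice of $R$ forces $R+S=V(G)$. The left-hand side is then positive, so
\begin{equation}\label{eq:gain}
\rho_G(R)>\rho(\K_i)+t.
\end{equation}
By~\eqref{eq:cliques}, $i=1$; say $V(Y^*)=S+x_1$.

Suppose that fewer than $j$ pairs were formed. Then there is a vertex $v\in R$ that is the root of every unpaired boundary arc. Rename $x_1$ as $v$ in $Y^*$. Each arc at $x_1$ comes from a boundary arc, and if that boundary arc is unpaired, the renaming gives it back. So we get a critical digraph on $S+v\subsetneq V(G)$ with at most $2j$ arcs outside $A(G)$, contrary to $(*)$.

Hence there are $j$ pairs. Each contains an arc whose root is not coloured $1$, so $t\ge j$. Now~\eqref{eq:cliques} and~\eqref{eq:gain} give
\[2j+2\ge\rho_G(R)>\frac{k+1}2-\frac1k+j.\]
Thus $2j>k-3-\frac2k$, and so $2j\ge k-3$ by integrality. Substituting this back yields $\rho_G(R)>q-\frac1k\ge q-\eps$, a contradiction.
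\end{proofclaim}

We deduce that $G$ is reduced. A set $W$ of $k$ vertices misses exactly $\rho_G(W)$ arcs, and $\rho_G(W)>q-\eps>2$ by Claim~\ref{clm:gap}. This is (R1).

For (R2), let $G_{u,Q}\prec G$ contain a critical digraph $H$. Then $\rho(H)\le0$ by minimality of $G$. As $G-u$ is colourable, $H$ contains $u$, and hence all $2q$ arcs between $u$ and $Q$. Therefore
\[\rho_G(V(H)-u)\le\rho(H)-(q+\eps)+2q\le q-\eps.\]
By Claim~\ref{clm:gap}, $V(H)-u$ has fewer than $k$ vertices. So $H=\K_k$ and $Q$ is a clique.

Lemma~\ref{lem:count} now gives $\abs{A(G)}\ge(q+\eps)\abs{V(G)}$. Hence $\rho(G)<0$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:concl}

The conjecture of Kostochka and Stiebitz predicts that $\eps=\frac12-\frac1k$ can be replaced by $1-\frac2{k-1}$. Two steps of the proof keep $\eps$ near $\frac12$. In Claim~\ref{clm:gap}, each added digon costs two arcs but guarantees only one arc in $t$. In Lemma~\ref{lem:count}, a cluster of size $1$ whose neighbours have degree $2k$ collects less than one unit of charge. For graphs, Kostochka and Yancey~\cite{KY} overcome the second obstacle using kernel-perfect orientations and further reductions. It would be interesting to know whether rewiring can carry that part of their argument over to digraphs.

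\begin{thebibliography}{9}

\bibitem{AV}
P.~Aboulker and Q.~Vermande.
Various bounds on the minimum number of arcs in a $k$-dicritical digraph.
\emph{Electron. J. Combin.} 31(1) (2024), P1.22. arXiv:2208.02112, where Theorems~4 and~10 are numbered 1.4 and~1.10.

\bibitem{Dirac}
G.~A. Dirac.
A theorem of R.~L. Brooks and a conjecture of H.~Hadwiger.
\emph{Proc. London Math. Soc. (3)} 7 (1957), 161--195.

\bibitem{KS}
A.~V. Kostochka and M.~Stiebitz.
The minimum number of edges in 4-critical digraphs of given order.
\emph{Graphs Combin.} 36 (2020), 703--718.

\bibitem{KY}
A.~V. Kostochka and M.~Yancey.
Ore's conjecture on color-critical graphs is almost true.
\emph{J. Combin. Theory Ser. B} 109 (2014), 73--101.

\bibitem{NL}
V.~Neumann-Lara.
The dichromatic number of a digraph.
\emph{J. Combin. Theory Ser. B} 33 (1982), 265--270.

\bibitem{PS}
L.~Picasarri-Arrieta and M.~Stiebitz.
Minimum number of arcs in $k$-critical digraphs with order at most $2k-1$.
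arXiv:2310.03584.

\end{thebibliography}

\end{document}
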